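\documentclass[prb]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\loc}{O_{\rm loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Almost All Many-Body Eigenstates in a Single Landau Level Are Extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the highly excited eigenstates of interacting electrons in a single Landau level are sensitive to boundary conditions. A localized eigenstate is recovered after a flux quantum is threaded slowly through either handle of the torus. We show that the two return probabilities obey $(1-P_1)(1-P_2)\ge\sin^2(\pi\nu)P_1P_2$, up to an arbitrarily small error, for all but an exponentially small fraction of the eigenstates. This holds at every filling $\nu$, for every finite-range interaction, and for every realization of the potential, random or not. At half filling with symmetric disorder, the bound $P_1+P_2\le1$ persists away from the center of the spectrum. We prove it at all sufficiently high temperatures for white-noise disorder, and at any given temperature for bounded disorder that is strong compared with the interaction. In these regimes there is no mobility edge to states that are localized in this sense.
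\end{abstract}
\maketitle

\section{Introduction}

A basic question about many-body localization (MBL) is whether it can occur in a band whose single-particle states cannot all be localized. The lowest Landau level is the simplest such band. Disorder is believed to localize its orbitals at every energy but one, and for non-interacting electrons it is a theorem that localization must fail somewhere in the band \cite{GKS}.

With interactions, the evidence has been perturbative or numerical. Nandkishore and Potter \cite{NP} showed that the extended orbitals make perturbation theory in the interaction break down. Geraedts and Bhatt \cite{GB} diagonalized systems with up to 20 flux quanta. They found that the disorder needed for Poisson level statistics grows quickly with size, and concluded that all many-body states are extended in the thermodynamic limit. Later numerics compared subbands with zero and nonzero Chern number \cite{KIB}. It has also been argued that a chiral phase cannot be fully localized \cite{PV}, and proved that a gapped local commuting-projector Hamiltonian has no Hall conductance \cite{KF}.

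The last two results do not concern the typical eigenstates at a given filling and energy. In particular they leave room for a many-body mobility edge. General arguments against mobility edges \cite{bubbles}, and against MBL in two dimensions \cite{avalanche}, assume that rare regions act as thermal baths.

In this work we prove that typical eigenstates are extended, with no assumption about rare regions or about the single-particle states. We use the criterion of Kohn and Laughlin \cite{Kohn,Laughlin}, that a localized state does not respond to flux through the handles of the torus. It applies to one eigenstate at a time, so it can detect a mobility edge. We show that it fails by an amount of order one for almost every eigenstate, at any ratio of disorder to interaction. At half filling it also fails at finite temperature.

The method has several sources. For gapped ground states, it is known that the two flux insertions commute up to a phase set by the Hall conductance \cite{NTW,LRO,BBDF}. We use a version of quasi-adiabatic continuation \cite{HW,HM}, and an uncertainty relation of the type found by Massar and Spindel \cite{MS}. That particle-hole symmetry fixes $\sigma_{xy}=1/2$ is shown in Ref.~\cite{KLKG}, and its conflict with ground-state localization is discussed in Ref.~\cite{WS}. The new step is to prove the commutation relation on the whole Hilbert space, without a gap, and then to show that its phase is sharp in typical excited states.

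\section{Model and Method}

We set $\hbar$ and the magnetic length to one. The system is a large square torus of side $L$ with $N_\Phi=L^2/2\pi$ flux quanta, and
\begin{equation}
H=P_{LLL}\Big[\sum_{i<j}V(\vec r_i-\vec r_j)+\sum_iU(\vec r_i)\Big]P_{LLL}.
\end{equation}
The number operator is $N$, and the filling of the sector $N=N_e$ is $\nu=N_e/N_\Phi$. The interaction is $V=JV_0$, where $J\ge0$ and $V_0$ is a fixed real, even distribution of compact support. This includes any finite set of Haldane pseudopotentials. Constants $C,c>0$ depend only on $V_0$ unless stated otherwise, and may change from line to line.

Divide the torus into square cells $z$ of side between 1 and 2. Write $U=\sum_zU_z$, with $U_z$ a real distribution supported in cell $z$. Let $w_z$ be the least constant such that $|\int U_zf|\le w_z\|f\|_{C^2(z)}$ for all smooth $f$, and let $\Lambda\ge J+\max_zw_z$. Bounded potentials, point impurities and white noise all have finite $w_z$.

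We say that $U$ is \emph{symmetric disorder} of strength $W$ if the $U_z$ are independent, each has the same law as its negative, and $\EE e^{w_z^2/W^2}\le2$. White noise, which is the model of Ref.~\cite{GB}, is an example. Indeed $w_z$ is then bounded by a multiple of the norm of $U_z$ in the dual of the Sobolev space $H^2(z)$, and this norm has Gaussian tails.

Threading one flux quantum through a handle in time $\tau$ produces a uniform electric field. In the frame that drifts with the electrons the field is absent, and the potential moves a distance $a=2\pi/L$. Let $H_u$ be the Hamiltonian with $U$ translated by the vector $u$. For $j=1,2$, let $T_j$ be the magnetic translation of all electrons by $ae_j$. With a suitable orientation of the field \cite{Haldane},
\begin{equation}\label{trans}
T_jH_uT_j^\dagger=H_{u+ae_j},\qquad T_1T_2=e^{2\pi iN/N_\Phi}T_2T_1 .
\end{equation}
Let $S_j(b)$ be the propagator of $H_{(bs/\tau)e_j}$ from time $s=0$ to $s=\tau$. The return probability of an eigenstate $\psi$ is
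\begin{equation}
P_j=|\langle\psi|T_j^\dagger S_j(a)|\psi\rangle|^2 .
\end{equation}

We also use a static form of the diagnostic. Let $\psi$ have energy $E$. A \emph{closed continuation} of $\psi$ in direction $j$ is a $C^1$ path of unit vectors $\psi(b)$, $0\le b\le a$, with two properties:
\begin{itemize}
\item $\psi(0)=\psi$, and $\psi(a)=T_j\psi$ up to a phase.
\item $\eta(b)=(H_{be_j}-E)\psi(b)$ and $\eta'(b)$ have norm at most $\Lambda/L^2$.
\end{itemize}
Approximate eigenvectors are allowed so that the path can pass straight through narrow avoided crossings. The low-frequency length of the path is
\begin{equation}
\ell_j=\int_0^a\big\|\phi(H_{be_j}-E)\,\psi'(b)\big\|\,db,\qquad
\phi(\omega)=\frac1\tau\int_0^\tau e^{is\omega}ds .
\end{equation}
We call a family of eigenstates \emph{localized} if its members have closed continuations in both directions with $\ell_j\le\delta(\tau)$ for all large $L$, where $\delta(\tau)\to0$ as $\tau\to\infty$.

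This definition expresses the standard picture of MBL. One continues $\psi$ by keeping its l-bits fixed, and its energy changes by an amount exponentially small in $L$. The quantity $a^2\|\psi'\|^2$ is the quantum metric, which measures the squared localization length and is the frequency integral of the squared polarization matrix elements \cite{SWM}. The filter $\phi$ keeps only the frequencies $|\omega|\lesssim1/\tau$, whose contribution vanishes as a power of $1/\tau$ in an MBL phase \cite{Gopal}. Closely related diagnostics are used for chains \cite{twist}.

\section{Results}

Put $\lambda=1+\Lambda\tau$. Our results take the form of two inequalities, with a real parameter $\sigma$ and an error $\epsilon$:
\begin{align}
(1-P_1)(1-P_2)&\ge\sin^2(\pi\sigma)\,P_1P_2-C\epsilon,\label{main}\\
\max(\ell_1^2,\ell_2^2)&\ge\frac{|\sin\pi\sigma|}{1+|\sin\pi\sigma|}-C\epsilon .\label{length}
\end{align}
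The second is asserted for every pair of closed continuations, if any exist.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $U$ be any potential, let $0<\nu<1$, and let $\lambda^7/L\le\epsilon\le1/2$. In any orthonormal eigenbasis at filling $\nu$, Eqs.~(\ref{main}) and (\ref{length}) hold with $\sigma=\nu$ for all but a fraction
\begin{equation}\label{fraction}
\frac{CL}{\epsilon^2}\exp\Big[-\frac{c\,\epsilon^2L^2}{\lambda^{10}\ln^2(\lambda/\epsilon)}\Big]
\end{equation}
of the eigenstates.}

\medskip
For fixed $\Lambda$, $\tau$ and $\epsilon$, this fraction is exponentially small in $N_\Phi$. Choosing $\tau$ so that $\delta(\tau)$ contradicts Eq.~(\ref{length}), we see that any localized family is exponentially rare. For white noise we may take $\Lambda=J+2W\sqrt{\ln L}$ with probability tending to one, which costs only logarithms in the exponent. The ramp may also become slower as the system grows: Eq.~(\ref{fraction}) still tends to zero for $\lambda=L^{1/8}$ and $\epsilon=L^{-1/8}$.

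At $\nu=1/3$, Eq.~(\ref{main}) says that one of the two return probabilities is asymptotically below $0.54$. At $\nu=1/2$ it reads $P_1+P_2\le1$. This bound cannot be improved, since for $U=0$ a common eigenstate of $H$ and $T_1$ has $P_1=1$.

Theorem 1 concerns the overwhelming majority of states, which lie at infinite temperature. The next theorem treats other energy densities. We subtract $\mu N$ from $H$, where $\mu$ is the particle-hole symmetric chemical potential constructed in the proof. This changes neither the eigenstates nor $P_j$.

\medskip\noindent\textbf{Theorem 2.} \emph{Draw $U$ from symmetric disorder, and then draw a common eigenstate of $H$ and $N$ with Gibbs weight $e^{-\beta E}$, $\beta>0$. Suppose that either}
\begin{itemize}
\item[(a)] \emph{$\beta(W+J)\le c_0$, where $c_0>0$ depends only on $V_0$, or}
\item[(b)] \emph{$\beta$ is arbitrary, $w_z\le W$ for all $z$, and $J\le J_0(\beta,W)$, where $J_0>0$.}
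\end{itemize}
\emph{Fix $\tau$ and $\epsilon>0$. With probability tending to one as $L\to\infty$, the filling is within $\epsilon$ of $1/2$, and}
\begin{equation}\label{half}
P_1+P_2\le1+\epsilon,\qquad \max(\ell_1^2,\ell_2^2)\ge\tfrac12-\epsilon .
\end{equation}

\medskip
The ranges of parameters in (a) and (b) do not depend on $\tau$. Hence any localized family has vanishing Gibbs weight at these temperatures.

The proofs have four steps. We first collect locality estimates. We then derive the algebra of flux insertions, and from it the two inequalities for any state in which three extensive operators are sharp. Finally we prove sharpness in the setting of each theorem.

\medskip\noindent\emph{Step 1: locality.}
Let $c(\vec r)$ annihilate the projection of $\delta_{\vec r}$ onto the Landau level. We regard it as an element of the fermion algebra of all one-particle states on the torus, and cut its orbital into the pieces lying in the different cells. The piece in cell $z$ and its covariant derivatives in $\vec r$ decay as Gaussians in $|\vec r-z|$.

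The potential term of $H_u$ is $\sum_z\int U_z(\vec r)\,c^\dagger(\vec r+u)c(\vec r+u)$. In the interaction, we likewise split the integral over the first position into cells. This gives, for $|u|\le1$ and $0\le k\le3$,
\begin{equation}\label{terms}
H_u=\sum_Xh_X(u),\qquad \|\partial_u^kh_X\|\le(J+w_{z(X)})\,g_X,\qquad g_X=Ce^{-cd_X^2}.
\end{equation}
The label $X$ consists of the cell of integration $z(X)$ and the cells in which the fields act. It thus contains at most five cells, and $d_X$ is its diameter. Each $h_X$ is Hermitian, conserves particle number, and depends on $U$ only through $U_{z(X)}$. It is a sum of products of two or four normalized fields, and the bound in Eq.~(\ref{terms}) also holds for the sum of the moduli of the coefficients.

We use the Lieb-Robinson bound in the following form \cite{NSY}. Let an even operator $A$, supported in a set $Y$ of cells, be evolved for a time $t$ by Hamiltonians $\pm H_{u(s)}$. Deleting all terms not contained within distance $R$ of $Y$ changes the result by at most $C|Y|\,\|A\|e^{C\Lambda t-R}$. The proof needs only that even operators with disjoint supports commute, so it is unaffected by the infinite number of orbitals in a cell.

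Write $A=\loc(m)$ if $A=\sum_zA_z$ with $\|A_z\|\le Cm$, and if for every $R$
\begin{equation}
\|A_z-A_z^R\|\le Cm\,e^{-cR/\lambda}.
\end{equation}
Here $A_z^R$ conserves particle number, acts in the ball of radius $R$ around $z$, and depends only on $U$ in that ball. For example, $N=\loc(1)$ and $\partial_u^kH_u=\loc(\Lambda)$. If $A=\loc(m)$, then:
\begin{itemize}
\item[(i)] $\|A\|\le CL^2m$.
\item[(ii)] Evolution of $A$ for a time at most $C\tau$ gives an operator $\loc(m)$.
\item[(iii)] If $A'=\loc(m')$, then $[A,A']=\loc(\lambda^2mm')$.
\end{itemize}
For (ii), evolve $A_z^{R/2}$ with the terms inside radius $R$. The Lieb-Robinson error is at most $Cme^{-R/4}$ once $R\ge C\lambda$, and for smaller $R$ there is nothing to prove. For (iii), assign $\sum_y[A_z,A'_y]$ to $z$, use $\|[A_z,A'_y]\|\le Cmm'e^{-c|z-y|/\lambda}$, and approximate by $\sum_{|y-z|\le R/2}[A_z^{R/2},A_y^{\prime\,R/2}]$.

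Finally, let $G$ be a propagator of duration at most $C\tau$ whose path $u(s)$ depends linearly on a parameter $b$, with $|\partial_bu|\le1$. Duhamel's formula and (ii) give $\Gamma=iG^{-1}\partial_bG=\loc(\lambda)$. Moreover,
\begin{equation}
\partial_b(G^{-1}AG)=G^{-1}(\partial_bA)G+i[\Gamma,G^{-1}AG].
\end{equation}
By (iii), each derivative of the operators below therefore costs at most a factor $\lambda^3$.

\medskip\noindent\emph{Step 2: the algebra of flux insertions.}
Let $D_j(s)=e^{isH_u}(\partial_jH_u)e^{-isH_u}$, and define the Hermitian operators
\begin{equation}\label{K}
K_j(u)=-\int_0^\tau\Big(1-\frac s\tau\Big)D_j(s)\,ds,\qquad
\mathcal C(u)=\partial_1K_2-\partial_2K_1+i[K_1,K_2].
\end{equation}
By Step 1, $K_j=\loc(\lambda)$ and $\mathcal C=\loc(\lambda^4)$, while $\partial_j\mathcal C+i[K_j,\mathcal C]=\loc(\lambda^7)$. Define transport from the point $u$ by
\begin{equation}
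i\partial_bQ_j(b;u)=K_j(u+be_j)\,Q_j(b;u),\qquad Q_j(0;u)=1,
\end{equation}
and put
\begin{equation}
F_j=T_j^\dagger Q_j(a;0),\qquad \Sigma=\frac{N+\mathcal C(0)}{N_\Phi}.
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{There are Hermitian operators $B_j=\loc(\lambda^4)$ such that}
\begin{align}
\big\|F_1F_2-F_2F_1e^{2\pi i\Sigma}\big\|&\le C\lambda^7/L,\label{comm}\\
\big\|e^{i\tau H}T_j^\dagger S_j(a)-F_je^{-ia^2B_j/2}\big\|&\le C\lambda^7/L.\label{ramp}
\end{align}

\noindent\emph{Proof.} Equation (\ref{trans}) gives $T_jQ_k(b;u)T_j^\dagger=Q_k(b;u+ae_j)$. Hence $F_1F_2=e^{2\pi iN/N_\Phi}F_2F_1\Omega(a)$, where
\begin{equation}
\Omega(t)=[Q_2(t;ae_1)Q_1(a;0)]^{-1}M(a,t),\qquad M(b,t)=Q_1(b;te_2)Q_2(t;0).
\end{equation}
Let $Y(b,t)=iM^{-1}\partial_tM-M^{-1}K_2(b,t)M$, so that $i\Omega^{-1}\Omega'=Y(a,t)$. We have $Y(0,t)=0$. Using $\partial_bM=-iK_1M$ we find $\partial_bY=-M^{-1}\mathcal CM$. Therefore
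\begin{equation}
\Omega'(t)=i\Omega(t)\int_0^aM^{-1}\mathcal C(b,t)M\,db .
\end{equation}
Along the path that defines $M$, the derivative of $M^{-1}\mathcal CM$ is a unitary conjugate of $\partial_j\mathcal C+i[K_j,\mathcal C]$. The integrand thus differs from $\mathcal C(0)$ by at most $CaL^2\lambda^7$, and
\begin{equation}
\|\Omega(a)-e^{ia^2\mathcal C(0)}\|\le Ca^3L^2\lambda^7 .
\end{equation}
Since $a^2=2\pi/N_\Phi$, this is Eq.~(\ref{comm}).

For Eq.~(\ref{ramp}), let $G(b)=e^{i\tau H_{be_j}}S_j(b)$. Then $T_j^\dagger G(a)=e^{i\tau H}T_j^\dagger S_j(a)$. The unitary $Q_j(b;0)^{-1}G(b)$ has the generator
\begin{equation}
Z(b)=i(Q_j^{-1}G)^{-1}\partial_b(Q_j^{-1}G)=iG^{-1}\partial_bG-G^{-1}K_j(be_j)G .
\end{equation}
At $b=0$, Duhamel's formula gives $iG^{-1}\partial_bG=\int_0^\tau(s/\tau-1)D_j(s)ds=K_j$, so $Z(0)=0$. By Step 1, $Z'=\loc(\lambda^4)$ and $Z''=\loc(\lambda^7)$. Set $B_j=Z'(0)$. Then $\|Z(b)-bB_j\|\le Cb^2L^2\lambda^7$, and integration over $b$ gives Eq.~(\ref{ramp}). \hfill$\square$

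\medskip
We need $\mathcal C=\mathcal C(0)$ explicitly. In Eq.~(\ref{K}) the terms containing $\partial_1\partial_2H$ cancel, and the remaining terms combine to
\begin{equation}\label{C}
\mathcal C=-i\int_0^\tau\!\!\int_0^\tau\frac{s_<}{\tau}\Big(1-\frac{s_>}{\tau}\Big)[D_1(s_1),D_2(s_2)]\,ds_1ds_2 ,
\end{equation}
where $s_<$ and $s_>$ are the smaller and the larger of $s_1,s_2$. In particular, $\mathcal C$ is traceless in every particle-number sector. In an eigenstate $n$, with $\omega_{nm}=E_n-E_m$,
\begin{equation}\label{kubo}
\langle n|\mathcal C|n\rangle=2\sum_m\frac{1-|\phi(\omega_{nm})|^2}{\omega_{nm}^2}\,
\operatorname{Im}\big[\langle n|\partial_1H|m\rangle\langle m|\partial_2H|n\rangle\big].
\end{equation}
The ratio is defined by continuity at $\omega_{nm}=0$. Thus $\langle n|\Sigma|n\rangle$ is the Kubo Hall conductivity of the eigenstate, in units of $e^2/h$, with frequencies below $1/\tau$ cut off.

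\medskip\noindent\emph{Step 3: the two inequalities.}
Call an eigenstate $\psi$ \emph{$(\sigma,\epsilon)$-sharp} if, for some phases $\theta_1,\theta_2$,
\begin{equation}
\|(e^{2\pi i\Sigma}-e^{2\pi i\sigma})\psi\|\le\epsilon,\qquad
\|(e^{-ia^2B_j/2}-e^{i\theta_j})\psi\|\le\epsilon\quad(j=1,2).
\end{equation}

\noindent\textbf{Lemma 2.} \emph{If $\lambda^7/L\le\epsilon\le1$, every $(\sigma,\epsilon)$-sharp eigenstate satisfies Eqs.~(\ref{main}) and (\ref{length}).}

\medskip\noindent\emph{Proof.} Let $f_j=\langle\psi|F_j|\psi\rangle$ and $\Delta^2=(1-|f_1|^2)(1-|f_2|^2)$. By the Cauchy-Schwarz inequality, both $\langle F_1F_2\rangle$ and $\langle F_2F_1\rangle$ lie within $\Delta$ of $f_1f_2$. By Eq.~(\ref{comm}), $|\langle F_1F_2\rangle-e^{2\pi i\sigma}\langle F_2F_1\rangle|\le C\epsilon$. Hence
\begin{equation}\label{unc}
|\sin\pi\sigma|\,|f_1f_2|\le\Delta+C\epsilon .
\end{equation}
Equation (\ref{ramp}) gives $\big|P_j-|f_j|^2\big|\le C\epsilon$. Squaring Eq.~(\ref{unc}) now proves Eq.~(\ref{main}).

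Next let $\psi(b)$ be a closed continuation, and write $\tilde H=H_{be_j}-E$. We have $(\partial_jH)\psi(b)=\eta'-\tilde H\psi'$ and $\|(e^{-is\tilde H}-1)\psi(b)\|\le s\|\eta\|$. For $0\le s\le\tau$ it follows that
\begin{equation}
\|D_j(s)\psi(b)+e^{is\tilde H}\tilde H\psi'\|\le\|\eta'\|+C\tau\Lambda L^2\|\eta\| .
\end{equation}
Insert this in Eq.~(\ref{K}), and use $\int_0^\tau(1-s/\tau)\,\omega e^{is\omega}ds=i[1-\phi(\omega)]$. The result is
\begin{equation}
\|\psi'+iK_j\psi(b)-\phi(\tilde H)\psi'\|\le C\lambda^2 .
\end{equation}
The derivative of $Q_j(b;0)^{-1}\psi(b)$ is $Q_j^{-1}(\psi'+iK_j\psi(b))$. Integrating over $b$, we find that $F_j\psi$ lies within $\ell_j+C\lambda^2/L$ of $\psi$ times a phase. Thus $1-|f_j|^2\le\ell_j^2+C\epsilon$.

Let $d=\max_j(1-|f_j|^2)$. Equation (\ref{unc}) gives $|\sin\pi\sigma|(1-d)\le d+C\epsilon$, and Eq.~(\ref{length}) follows. \hfill$\square$

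\medskip
The same proof shows that a sharp state with closed continuations has $P_j\ge1-\ell_j^2-C\epsilon$. This is the precise sense in which localized states return.

\medskip\noindent\emph{Step 4: sharpness, and the proof of Theorem 1.}
Let $\langle\cdot\rangle_\nu$ be the state in which every orbital is occupied independently with probability $\nu$. It factorizes over disjoint sets of cells, and it is a trace on number-conserving operators.

Let $A$ be any of $\mathcal C,B_1,B_2$. With $R=C\lambda\ln(\lambda/\epsilon)$, the operator $A^R=\sum_zA_z^R$ is within $\epsilon L^2$ of $A$. We may take each $A_z^R$ to be Hermitian. Divide the cells into $m\le CR^2$ classes, such that the balls of radius $R$ within a class are disjoint. Each class has at most $CL^2/R^2$ members.

Write $A^R-\langle A^R\rangle_\nu=\sum_{k=1}^mA^{(k)}$, where $A^{(k)}$ collects the centered terms of class $k$. These terms commute, are independent, and have norm at most $C\lambda^4$. Convexity of the trace of the exponential, followed by Hoeffding's lemma, gives
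\begin{equation}
\big\langle e^{t(A^R-\langle A^R\rangle_\nu)}\big\rangle_\nu
\le\frac1m\sum_k\big\langle e^{tmA^{(k)}}\big\rangle_\nu
\le e^{Ct^2\lambda^8R^2L^2}.
\end{equation}
Replacing $A^R$ by $A$ costs a factor $e^{2|t|\epsilon L^2}$. Let $\Pi$ be the spectral projector onto $|A-\langle A\rangle_\nu|>3\epsilon L^2$. Optimizing over $t$ gives
\begin{equation}
\langle\Pi\rangle_\nu\le2\exp\big[-c\epsilon^2L^2/(\lambda^8R^2)\big].
\end{equation}

On the Landau level, $\langle\cdot\rangle_\nu$ is uniform within each sector. It gives the sector $N_e=\nu N_\Phi$ a binomial weight of at least $c/L$. By Markov's inequality, the fraction of eigenstates in that sector with $\|\Pi\psi\|>\epsilon$ is at most the quantity in Eq.~(\ref{fraction}).

Now discard these states for each of the three choices of $A$. Equation (\ref{C}) gives $\langle\mathcal C\rangle_\nu=0$, and $a^2L^2=4\pi^2$. Every remaining eigenstate is therefore $(\nu,C\epsilon)$-sharp, and Lemma 2 completes the proof. \hfill$\square$

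\medskip\noindent\emph{Proof of Theorem 2.}
We first find the mean of $\Sigma$. Let $\Theta$ be the antiunitary operator that exchanges $c(\vec r)$ and $c^\dagger(\vec r)$, and let $H_{\rm int}$ be the interaction. Normal ordering shows that $\Theta H_{\rm int}\Theta^{-1}-H_{\rm int}$ is a one-body operator plus a constant. It commutes with $T_1$ and $T_2$, which act irreducibly on the one-particle space, so it is a linear function of $N$. It is also traceless, and therefore equals $\mu(N_\Phi-2N)$ for some $\mu$ with $|\mu|\le CJ$. Then $H_{\rm int}-\mu N$ is invariant under $\Theta$. We include $-\mu N$ among the terms in Eq.~(\ref{terms}).

It follows that $\Theta$ maps $H_u$ to the Hamiltonian with potential $-U$, up to a scalar. It preserves the Gibbs weights, sends $N$ to $N_\Phi-N$, and conjugates the off-diagonal matrix elements in Eq.~(\ref{kubo}). Writing $\langle\cdot\rangle$ for the Gibbs average, we obtain
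\begin{equation}\label{mean}
\EE\langle\Sigma\rangle=\EE\langle N\rangle/N_\Phi=\tfrac12 .
\end{equation}

We condition on $\max_zw_z\le2W\sqrt{\ln L}$, which fails with probability at most $2L^{-2}$. The conditioned law is again symmetric disorder, so Eq.~(\ref{mean}) still holds, and now $\lambda=O(\sqrt{\ln L})$. It suffices to show that
\begin{equation}\label{var}
L^{-4}\,\EE\big\langle(A-\EE\langle A\rangle)^2\big\rangle\to0
\qquad\text{for }A=N,\ \mathcal C,\ B_1,\ B_2 .
\end{equation}
Indeed, Markov's inequality then makes the chosen eigenstate $(\frac12,\epsilon)$-sharp, for any fixed $\epsilon$, with probability tending to one. Lemma 2 then gives Eq.~(\ref{half}).

Set $R=\ln^2L$ and $\rho=\sqrt L$. Replacing each $A_z$ by $A_z^R$ changes $A/L^2$ by $o(1)$ in norm. For cells with $|z-y|>2\rho$, let $H'$ keep only the terms contained in one of the two balls of radius $\rho$ around $z$ and $y$. Let $\langle\cdot\rangle'$ be its Gibbs state, defined with the normalized trace of the full fermion algebra. We claim that, uniformly in $z$ and $y$,
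\begin{equation}\label{local}
\EE\,|\langle O\rangle-\langle O\rangle'|=O(L^{-1})
\qquad\text{for }O=A_z^R,\ A_y^R,\ A_z^RA_y^R .
\end{equation}
We have $\langle A_z^RA_y^R\rangle'=\langle A_z^R\rangle'\langle A_y^R\rangle'$, and the two factors depend on independent parts of the disorder. So Eq.~(\ref{local}) makes the covariance of distant terms tend to zero. The remaining pairs are a fraction $O(1/L)$ of all pairs, and $\|A_z^R\|$ is at most a power of $\ln L$. Thus Eq.~(\ref{local}) implies Eq.~(\ref{var}).

\smallskip\emph{Case (a).}
We adapt the two-copy expansion of Ref.~\cite{Kliesch} to unbounded disorder. Let $h_X'$ be $h_X$ if the term is kept and zero otherwise. Put
\begin{equation}
\mathbf h_X=h_X\otimes1+1\otimes h'_X,\qquad \mathbf H=\sum_X\mathbf h_X,\qquad \mathbf O=O\otimes1-1\otimes O .
\end{equation}
Then $\langle O\rangle-\langle O\rangle'=\tr(\mathbf Oe^{-\beta\mathbf H})/\tr e^{-\beta\mathbf H}$.

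Expand the exponential in words in the $\mathbf h_X$. For each word, let $\mathcal G$ be the set of its labels that are joined to the support $Y$ of $O$ by a chain of overlapping labels in that word. Let $D$ be the union of $Y$ and the cells of $\mathcal G$. The words with a given $\mathcal G$ sum to $f_{\mathcal G}e^{-\beta\mathbf H_D}$, where $\mathbf H_D$ contains the terms disjoint from $D$, and $f_{\mathcal G}$ is the sum of the words that use exactly the labels in $\mathcal G$. The trace factorizes, and
\begin{equation}
\|f_{\mathcal G}\|\le\prod_{X\in\mathcal G}\big(e^{\beta\|\mathbf h_X\|}-1\big),\qquad
\frac{\tr e^{-\beta\mathbf H_D}}{\tr e^{-\beta\mathbf H}}\le\exp\Big(\beta\sum_{X\cap D\ne\emptyset}\|\mathbf h_X\|\Big).
\end{equation}
If $\mathcal G$ contains no deleted term, $f_{\mathcal G}$ is symmetric under exchange of the copies, and $\tr(\mathbf Of_{\mathcal G})=0$. Otherwise $\sum_{X\in\mathcal G}d_X\ge\rho-R$.

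Let $p_X=[\beta(W+J)g_X]^{1/2}$ and $v_z=(J+w_z)/(J+W)$, so that $\beta\|\mathbf h_X\|\le2p_X^2v_{z(X)}$. For $p\le1$, convexity gives $e^{2p^2v}-1\le pe^{2pv}$. The contribution of $\mathcal G$ is therefore at most
\begin{equation}
2\|O\|\Big(\prod_{X\in\mathcal G}p_X\Big)\exp\Big(4\sum_{X\cap D\ne\emptyset}p_Xv_{z(X)}\Big).
\end{equation}
By choosing $c_0$ small, we can make $\sup_x\sum_{X\ni x}p_Xe^{d_X+10}$ as small as we like, where $x$ runs over the cells. Each $v_z$ then has a coefficient of at most one in the exponent. The $v_z$ are independent, and $\EE e^{tv_z}\le e^{Ct}$ for $0\le t\le1$. Hence the mean of the exponential is at most $e^{|D|}\le e^{|Y|+5|\mathcal G|}$.

Put $q_X=p_Xe^{d_X+5}$. Since $\sum_{X\ni x}q_Xe^{|X|}\le1$ for every $x$, induction on the length of the chains gives $\sum_{\mathcal G}\prod_{X\in\mathcal G}q_X\le e^{|Y|}$. Altogether,
\begin{equation}
\EE\,|\langle O\rangle-\langle O\rangle'|\le2\|O\|\,e^{2|Y|+R-\rho}.
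\end{equation}
As $|Y|\le CR^2$, this proves Eq.~(\ref{local}).

\smallskip\emph{Case (b).}
Here we use the fermionic tree expansion \cite{Salmhofer,DRS}. Consider a truncated imaginary-time correlation of two monomials in normalized fields. Its term of order $n$ in the interaction is a sum over trees that connect the two monomials and the $n$ vertices. Each tree line carries a free propagator. The remaining fields form a determinant, which is bounded by $2$ per field for every self-adjoint one-body Hamiltonian $h$ \cite{DRS,BP}.

We apply this to $H+t(H'-H)$ for $0\le t\le1$, taking $J\le W$. By Eq.~(\ref{terms}), the blocks of $h$ between cells $x$ and $x'$ have norm at most $CWe^{-c|x-x'|^2}$. The propagators are functions of $h$ of the form $e^{-sh}(1+e^{-\beta h})^{-1}$ with $0\le s\le\beta$, and these functions are analytic near the real axis. By the Combes-Thomas estimate \cite{CT}, their blocks are bounded by $C'e^{-2\kappa|x-x'|}$. Here $C'$ and $\kappa$, and $C''$ below, depend only on $\beta W$ and $V_0$.

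Summing over trees bounds the term of order $n$ by $(C''\beta J)^n(C'')^ke^{-\kappa d}$, where $k$ is the total degree of the two monomials and $d$ is the distance between them. For $J\le J_0=\min\{W,1/(2C''\beta)\}$, the full correlation is at most $2(C'')^ke^{-\kappa d}$.

The operator $O$ is built from terms in balls of radius $R$, evolved for times at most $C\tau$. Expanding these evolutions writes $O$ as a sum of monomials. The moduli of their coefficients, weighted by $(C'')^{\rm degree}$, sum to $e^{O(\lambda R^2)}$. The $t$-derivative of $\langle O\rangle$ is the sum, over deleted $X$, of the truncated correlation of $O$ with $h_X$, integrated over imaginary time. Each deleted term either has $d_X\ge\rho/2$, so that $g_X\le Ce^{-c\rho^2}$, or lies at distance at least $\rho/2-R$ from $Y$. Hence
\begin{equation}
|\langle O\rangle-\langle O\rangle'|\le L^2e^{O(\lambda R^2)-\kappa\rho/2},
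\end{equation}
which proves Eq.~(\ref{local}) and the theorem. \hfill$\square$

\section{Discussion}

We have shown that no strength of disorder localizes the typical many-body eigenstates of a partially filled Landau level. The reason is that the two flux insertions commute only up to the phase $e^{2\pi i\sigma_{xy}}$. A state that returns under both must have an integer Hall conductivity. Typical states instead have $\sigma_{xy}=\nu$ at infinite temperature, and $\sigma_{xy}=1/2$ at half filling.

This establishes the conclusion of Ref.~\cite{GB} in the thermodynamic limit, with sensitivity to boundary conditions in place of level statistics. It needs neither the perturbation theory of Ref.~\cite{NP} nor a critical exponent. Ref.~\cite{GB} also asked whether the rare-region instability of two-dimensional MBL could explain its data. Theorem 1 holds for every potential, including periodic and quasiperiodic ones, so rare regions are not needed for delocalization.

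Our criterion counts a state as extended if flux insertion permutes it with a few partners, as happens for Laughlin states. Such behavior can also be constrained. If $q$ flux quanta are threaded through each handle, the proofs apply with $a$ replaced by $qa$ and $T_j$ by $T_j^q$. They give Eqs.~(\ref{main}) and (\ref{length}) with $q^2\sigma$ in place of $\sigma$, and with constants depending on $q$. At infinite temperature, a phase whose states return after $q$ flux quanta is therefore confined to the isolated fillings with integer $q^2\nu$. At half filling and finite temperature, we have not excluded a localized phase with fractional topological order and $\sigma_{xy}=1/2$.

Three further questions remain open. First, we do not prove thermalization or random-matrix level statistics, and we do not derive the growth $W_c\propto L^{4-5}$ reported in Ref.~\cite{GB}. Our bounds also hold at $J=0$, since a many-body state fails to return as soon as one electron does.

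Second, for white noise at low temperature, and for strong interactions at low temperature, Eq.~(\ref{half}) is conditional on Eq.~(\ref{var}). That condition is the absence of macroscopic phase coexistence, and it is the only place where assumptions (a) and (b) were used.

Third, we have not excluded a mobility edge away from half filling. Whenever Eq.~(\ref{var}) holds, Lemma 2 applies with $\sigma=\EE\langle\Sigma\rangle$. A localized phase would thus have to be an exactly quantized Hall plateau at nonzero temperature. Ruling out such a plateau would settle the question at every filling.

\end{document}
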